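\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}


\begin{document}
\title{Braid monodromy of arbitrary linear systems on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a linear space of univariate polynomials. Loops of square-free polynomials in $V$ braid the roots, and so define a subgroup of a braid group. Esterov and Lang computed this subgroup when $V$ is spanned by monomials.

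We compute it for every $V$ of dimension at least three, with no genericity assumption, and on every compact Riemann surface with arbitrary punctures. If $V$ maps the surface birationally onto its image, the only constraint on the braids is homological. In particular, two free coefficients are enough for a polynomial with reduced support to have full braid monodromy, whatever the values of the others. For pencils there is a further obstruction. We show that a pencil of polynomials with one simple critical value has full braid monodromy if and only if it is indecomposable and is not spanned by two perfect powers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Braid monodromy of linear systems}
When a polynomial of degree $d$ travels along a loop of square-free polynomials, its roots trace a braid on $d$ strands. The loops contained in a given family yield the \emph{braid monodromy group} of the family. This group surjects onto the Galois group of the family. It is also a quotient of the fundamental group of the complement to the discriminant, whose study was proposed in \cite{DL} and, for fewnomials, in \cite{Lib}.

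Esterov and Lang \cite{EL21} determined this group for the family of all polynomials with a given support $A$, where $\{0,d\}\subsetneq A\subset\{0,\dots,d\}$. Their main theorem says that it is the whole braid group $B_d^\star$ of $\C^\star$ if $A$ is \emph{reduced}, that is, if $\gcd(A)=1$. In \cite{EL26}, they treated polynomials whose coefficients depend on parameters, generically with respect to a fixed support. Kulikov \cite{Ku} proved that the family $P(x)-t$ yields the whole Artin group $B_d$ if $P$ has $d-1$ distinct critical values. For a smooth projective curve of genus $g>0$ and degree $d\geqslant g+4$ that is Pl\"ucker general, Shimada \cite{Sh} identified the fundamental group of the complement to the dual hypersurface with the simple braid group, defined below. Banerjee and Salter \cite{BS24,BS25} obtained the latter group as the monodromy of sufficiently generic pencils.

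In each of these results, the family is monomial or generic in some sense. At the level of permutations, no such hypothesis is needed. By the uniform position theorem \cite[Ch.~III, \S1]{ACGH}, the hyperplane sections of any irreducible complex projective curve of degree $d$, however singular, have monodromy group $\fS_d$. We prove the corresponding statement for braids.

\subsection{Main results}
Let $C$ be a compact connected Riemann surface, let $S\subset C$ be a finite set, possibly empty, and put $X:=C\setminus S$. Denote by $B_d(X)$ the fundamental group of the space of configurations of $d$ distinct unordered points in $X$. Adding up the strands of a braid defines a homomorphism
\[\ind: B_d(X)\longrightarrow H_1(X,\Z),\]
whose kernel $SB_d(X)$ is the \emph{simple braid group}. For $s\in S$, let $[s]\in H_1(X,\Z)$ be the class of a small positive loop around $s$. For a map $\phi$ defined on $C$, let $\Lambda_\phi\subset H_1(X,\Z)$ be the subgroup generated by the classes
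\[\sum_{s\in S,\ \phi(s)=y}[s],\qquad y\in\phi(S).\]

Let $V$ be a space of sections of a line bundle of degree $d$ on $C$, without base points, and let $\phi_V:C\to\PP(V^*)$ be the associated map. Denote by $\cC_V\subset\PP(V)$ the set of divisors that consist of $d$ distinct points of $X$. The \emph{braid monodromy group} $G_V$ is the image of $\pi_1(\cC_V)\to B_d(X)$. Spaces of polynomials correspond to $C=\PP^1$. In that case, $B_d(X)$ is $B_d$ for $S=\{\infty\}$ and $B_d^\star$ for $S=\{0,\infty\}$.

\begin{Theorem}\label{thm:main}
If $\dim V\geqslant 3$ and $\phi_V$ is birational onto its image, then
\[G_V=\ind^{-1}(\Lambda_{\phi_V}).\]
In particular, $G_V=B_d(X)$ if and only if $C=\PP^1$ and $\phi_V$ is injective on $S$.
\end{Theorem}

Thus a space of polynomials of dimension at least three, without common root, has braid monodromy $B_d$ exactly when it has Galois group $\fS_d$. The main theorem of \cite{EL21} is the case of a monomial curve $\phi_V(C)$.

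If $\phi_V$ is not birational, let $\psi:C\to C'$ be the map to the normalisation of $\phi_V(C)$. Then $V=\psi^*V'$ for a system $V'$ of degree $d'=d/\deg\psi$ to which Theorem~\ref{thm:main} applies. Let $X'$ be $C'$ with $\psi(S)$ and the critical values of $\psi$ removed. Taking preimages identifies $\cC_{V'}$ with $\cC_V$ and defines a homomorphism $\psi^*:B_{d'}(X')\to B_d(X)$. This settles all systems of dimension at least three.

\begin{Corollary}\label{cor:nonbirational}
For any $V$ with $\dim V\geqslant 3$, we have $G_V=\psi^*\big(\ind^{-1}(\Lambda_{\phi_{V'}})\big)$.
\end{Corollary}

For fewnomials, Theorem~\ref{thm:main} allows us to freeze almost all the coefficients. The Galois groups of such families were studied by Cohen \cite{Co}.

\begin{Corollary}\label{cor:frozen}
Let $\{0,d\}\subsetneq A\subset\{0,\dots,d\}$ be reduced and let $I\subset A$ have at least two elements. Consider the family $\sum_{a\in A}c_ax^a$ in which the $c_a$ with $a\in I$ vary and the others are fixed at arbitrary non-zero values. Its braid monodromy group in $\C^\star$ is $B_d^\star$ if $I$ contains $0$ or $d$, and is $SB_d(\C^\star)$ otherwise. In both cases, it projects onto $B_d$.
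\end{Corollary}

\begin{proof}
Let $V$ be the linear span of the family. Then $\dim V\geqslant 3$, and the family is either $V$ itself or the complement to a hyperplane in $\PP(V)$. Removing a hypersurface induces a surjection of fundamental groups, so the group in question is $G_V$.

The field generated by the ratios of elements of $V$ contains $x^{a-a'}$ for $a,a'\in I$. It is therefore $\C(x^h)$ for some $h\geqslant 1$. Since $v/x^a$ lies in this field for all $v\in V$, we have $A-a\subset h\Z$, hence $h=1$. So $\phi_V$ is birational. Finally, $\phi_V(0)=\phi_V(\infty)$ if and only if $c_0$ and $c_d$ are proportional on $V$, that is, if and only if $0,d\notin I$. In that case $\Lambda_{\phi_V}$ is generated by $[0]+[\infty]=0$.
\end{proof}

We now turn to pencils. If $\dim V=2$, then $f:=\phi_V$ is a map $C\to\PP^1$ of degree $d$, and we write $G_f$ for $G_V$. It is \emph{indecomposable} if it is not a composition of two maps of degree at least $2$. Denote by $e_x$ the multiplicity of $f$ at $x\in C$. A value $y\in\PP^1$ is \emph{simple} if $f^{-1}(y)$ consists of exactly $d-1$ points, all in $X$. A fibre $f^{-1}(y)$ is \emph{multiple} if some integer $m\geqslant 2$ divides $e_x$ for all $x\in f^{-1}(y)\cap X$. In particular, a fibre contained in $S$ is multiple.

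\begin{Theorem}\label{thm:pencil}
Let $f:C\to\PP^1$ be a map of degree $d\geqslant 3$ with at least one simple value. Assume that
\begin{itemize}
\item[$(*)$] at most one fibre meets both $S$ and $X$ without containing an unramified point of $X$.
\end{itemize}
Then the following are equivalent:
\begin{itemize}
\item[(i)] $G_f=\ind^{-1}(\Lambda_f)$;
\item[(ii)] $G_f$ contains $SB_d(X)$;
\item[(iii)] $f$ is indecomposable and has at most one multiple fibre.
\end{itemize}
\end{Theorem}

Condition $(*)$ is automatic when $S$ lies in one fibre, for instance when $X=C$ or $X=\C$. The theorem is a braid version of Jordan's theorem that a primitive permutation group containing a transposition is symmetric. For $X=\C$ it reads as follows, where constants count as perfect powers.

\begin{Corollary}\label{cor:polynomial}
Let $P_0,P_1$ be coprime polynomials with $\max(\deg P_0,\deg P_1)=d\geqslant 3$. Assume that some member of their pencil has degree $d$ and exactly $d-1$ distinct roots. Then the pencil has braid monodromy $B_d$ if and only if $P_0/P_1$ is indecomposable and the pencil is not spanned by two perfect powers.

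In particular, if a polynomial $P$ of degree $d\geqslant3$ has a simple critical value, then the family $P(x)-t$ has braid monodromy $B_d$ if and only if $P$ is indecomposable.
\end{Corollary}

\begin{proof}
We have $SB_d(\C)=B_d$, and the multiple fibres correspond to the members that are perfect powers. For the last claim, suppose that $P-y=R^m$ with $m\geqslant2$. Then either $P$ is decomposable, or $\deg R=1$ and $P$ has no simple critical value.
\end{proof}

The last claim extends the theorem of \cite{Ku} from $d-1$ simple critical values to one.

\begin{Remark}
$\mathbf{1.}$ Theorem~\ref{thm:main} fails for $\dim V=2$ and Corollary~\ref{cor:frozen} fails for $\#I=1$, even when the Galois group is $\fS_d$. Consider the family $(x-1)^d+cx^2$ with $d\geqslant3$ odd. It has one simple value, and its Galois group is generated by $(1\,2\cdots d)$ and $(1\,3)$, so it is $\fS_d$. By Corollary~\ref{cor:polynomial}, its braid monodromy is a proper subgroup of $B_d$. Galois groups of families with one free coefficient are studied in \cite{BBBY}.

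$\mathbf{2.}$ Theorem~\ref{thm:pencil} fails without a simple value. If $P'(x)=x^3(x-1)^3$, the Galois group of $P(x)-t$ is generated by two $4$-cycles with one common point, so it is $\fS_7$. The only multiple fibre lies over $\infty$. Yet every braid in the monodromy has exponent sum divisible by $3$.
\end{Remark}

\subsection{Techniques and perspectives}
The proof in \cite{EL21} constructs braids tropically for trinomials and combines them by a Euclidean algorithm in $B_d^\star$. We borrow the idea of a Euclidean algorithm, but run it on the multiplicities in a fibre of a branched covering. Suppose that a simple critical point lies between two points of a fibre with multiplicities $p<q$. We show that the second point can then be split into points of multiplicities $p$ and $q-p$ without changing the braid monodromy group (Lemma~\ref{lem:split}). Merging and splitting branch points is a classical device. The point here is that a single simple value already provides enough such pairs (Lemma~\ref{lem:connected}). The algorithm ends with a covering that is simply branched outside one fibre.

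The obstruction given by two multiple fibres comes from a homomorphism to a free product of cyclic groups. This is the mechanism behind Zariski's sextic with six cusps on a conic \cite{Za}.

We do not study the kernel of the monodromy map, nor the non-linear families of \cite{EL26}. We do not classify pencils without simple values, and we do not know whether $(*)$ can be removed. It is used only to prove that (iii) implies (ii).

\subsection{Organisation of the paper}
Section~\ref{sec:settings} collects the facts we need on half-twists and branched coverings. Section~\ref{sec:pencils} treats the two classes of pencils that can be handled directly. Section~\ref{sec:proofs} contains the Euclidean algorithm and the proofs of Theorems~\ref{thm:main} and~\ref{thm:pencil}.

\section{Settings}\label{sec:settings}

\subsection{Surface braid groups}
We refer to \cite[Ch.~9]{FM} for background. Let $F\subset X$ be the base configuration. An \emph{arc} is a simple path in $X$ that joins two distinct points of $F$ and avoids $F$ otherwise. Arcs are considered up to isotopy. An arc $a$ defines the \emph{half-twist} $\sigma_a\in B_d(X)$. A braid $w$ extends to an isotopy of $X$ and so acts on arcs, with $w\sigma_aw^{-1}=\sigma_{w(a)}$.

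For a subgroup $H\subset B_d(X)$, let $\cA(H)$ be the set of arcs $a$ such that $\sigma_a\in H$. This set is invariant under $H$. It follows that it satisfies the \emph{triangle rule}: if $a,a'\in\cA(H)$ meet only at one common endpoint $v$, then the two arcs obtained by pushing $a\cup a'$ off $v$ belong to $\cA(H)$. Indeed, these arcs are $\sigma_a^{\pm1}(a')$.

The next lemma is well known, see for instance \cite[Section 4]{BS24}.

\begin{Lemma}\label{lem:simple}
For $d\geqslant3$, the group $SB_d(X)$ is generated by the half-twists and acts transitively on arcs.
\end{Lemma}

\begin{proof}
The configuration space is the complement to an irreducible hypersurface in the complex manifold $\Sym^dX$, and the meridians of this hypersurface are the half-twists. The first claim follows, since $\pi_1(\Sym^dX)=H_1(X,\Z)$.

The group $B_d(X)$ is transitive on arcs, because any arc can be shrunk by sliding one endpoint along it. The stabiliser of an arc $a$ surjects onto $H_1(X,\Z)$, because a third point of $F$ can be moved along any loop that avoids $a$. Hence the kernel of $\ind$ is transitive too.
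\end{proof}

The following criterion is a variant of \cite[Proposition 4.4]{BS24}.

\begin{Lemma}\label{lem:generation}
Let $d\geqslant3$. Let $D\subset X$ be a closed disc containing $F$ in its interior, and let $E_1,\dots,E_k\subset X$ be disjoint bands attached to $\partial D$. Assume that each component of $C\setminus(D\cup\bigcup_i E_i)$ is a disc containing at most one point of $S$. Suppose that $\cA(H)$ contains all arcs in $D$ and, for each $i$, one arc in $D\cup E_i$ that runs through $E_i$ exactly once. Then $H$ contains $SB_d(X)$.
\end{Lemma}

\begin{proof}
By the assumption on the complement, every arc is isotopic to an arc $a$ in $D\cup\bigcup_i E_i$ that meets the bands in $n\geqslant 0$ segments, each running from one end of a band to the other. We show that $a\in\cA(H)$ by induction on $n$. The case $n=0$ is assumed.

If $n=1$, then $a\cap D$ consists of two disjoint paths from the ends of some $E_i$ to two points of $F$. The braid group of $D$ is the mapping class group of $(D,F)$, and so acts transitively on such pairs of paths. Its image in $B_d(X)$ lies in $H$. Hence $a$ lies in the $H$-orbit of the given arc through $E_i$.

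If $n\geqslant2$, then $a\cap D$ consists of two end segments and of $n-1\geqslant1$ segments with both ends on $\partial D$, which cut $D$ into regions. Let $v\in F$ be a point that is not an endpoint of $a$. The end segments do not disconnect the region containing $v$. So $v$ can be joined to one of the $n-1$ middle segments by a path in $D$ that is otherwise disjoint from $a\cup F$. Push $a$ along this path until it reaches $v$. We obtain two arcs that meet only at $v$, each with fewer than $n$ segments in the bands. By induction and the triangle rule, $a\in\cA(H)$.
\end{proof}

\subsection{Branched coverings}\label{sec:coverings}
From now on, $f:C\to\PP^1$ is an orientation-preserving topological branched covering of degree $d\geqslant3$, not necessarily holomorphic. The notions of simple value and multiple fibre still make sense. The \emph{special values} are the critical values and the points of $f(S)$. They form a finite set $\Sigma$. For a base point $t\notin\Sigma$, we put $F:=f^{-1}(t)$ and denote by $G_f$ the image of $\pi_1(\PP^1\setminus\Sigma,t)$ in $B_d(X)$. Whether $G_f$ contains $SB_d(X)$ does not depend on $t$. The image of $G_f$ in $\fS_d$ is the \emph{permutation monodromy group}.

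A \emph{path} in $\PP^1$ will always be simple, with no special value in its interior. A path from $t$ to $y\in\Sigma$ defines a \emph{meridian} of $y$, namely the boundary of a thin disc $U$ around the path, with $t\in\partial U$. Each $x\in f^{-1}(y)$ lies in its own component of $f^{-1}(U)$, on which $f$ has the form $z\mapsto z^{e_x}$. The braid of the meridian rotates this component by $2\pi/e_x$. Its index is therefore the sum of the classes $[s]$ over $s\in S\cap f^{-1}(y)$, and so
\begin{equation}\label{eq:index}
\ind(G_f)=\Lambda_f.
\end{equation}
If $y$ is simple, the two lifts of the path that end at the critical point form the \emph{vanishing arc} of the path. The braid of the meridian is the half-twist along this arc.

\section{Two classes of pencils}\label{sec:pencils}

\subsection{Simple branching outside one fibre}

\begin{Proposition}\label{prop:base}
Assume that for every $y\neq\infty$, either $y$ is simple, or the fibre $f^{-1}(y)$ is unramified and meets $X$. Then $G_f$ contains $SB_d(X)$.
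\end{Proposition}

\begin{proof}
Choose paths in $\C$ from $t$ to the finite special values, disjoint except at $t$, and let $T$ be their union. The disc $\PP^1\setminus T$ contains no special value other than $\infty$. So each component of its preimage is a disc containing at most one point of $S$. In particular, the graph $f^{-1}(T)$ is connected. It consists of the vanishing arcs and of \emph{tails}, which join a point of $F$ to an unramified point and stop there. Hence the vanishing arcs form a connected graph with vertex set $F$.

Let $D$ be a thin disc around a spanning tree of this graph. The half-twists along the edges of a tree generate the braid group of $D$, see \cite{Se}. So $\cA(G_f)$ contains all arcs in $D$. Attach a band to $D$ along each remaining vanishing arc. For each $s\in S$ with $f(s)\neq\infty$, let $v_s\in F$ be the origin of the tail that ends at $s$. Let $\ell_s$ be the loop based at $v_s$ that closely encircles this tail, and attach a band $E_s$ along $\ell_s$. The complement to $D$ and the bands is as in Lemma~\ref{lem:generation}. It remains to find an arc of $\cA(G_f)$ that runs once through $E_s$.

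Let $w$ be the braid of the meridian of $y:=f(s)$. It moves $v_{s'}$ along $\ell_{s'}$ for each $s'\in S\cap f^{-1}(y)$ and fixes the other points of $F$. Since $f^{-1}(y)$ meets $X$, some point $u\in F$ is not among these $v_{s'}$. The loops $\ell_{s'}$ bound disjoint discs, each of which meets $D$ in a sector at $v_{s'}$. So there is an arc $a\subset D$ from $u$ to $v_s$ that meets these discs only at $v_s$. The arc $w(a)\in\cA(G_f)$ is $a$ prolonged along $\ell_s$. It lies in $D\cup E_s$ and runs through $E_s$ once.
\end{proof}

\subsection{Two multiple fibres}

\begin{Proposition}\label{prop:obstruction}
If $f$ has a simple value and two multiple fibres, then $G_f$ does not contain $SB_d(X)$.
\end{Proposition}

\begin{proof}
Let $y_1,y_2$ be the two values and let $m_1,m_2\geqslant2$ be the corresponding integers. The group $\pi_1(\PP^1\setminus\{y_1,y_2,t\})$ is free on loops $g_1,g_2$ around $y_1,y_2$. Let $\Gamma=\Z/m_1\Z*\Z/m_2\Z$ be its quotient by the relations $g_1^{m_1}=g_2^{m_2}=1$. The multiplicities of the points of $X$ over $y_i$ are divisible by $m_i$, so $f$ induces a homomorphism
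\[\theta:\pi_1(X\setminus F)\longrightarrow\Gamma.\]
An arc $a$ determines two loops based at an interior point of $a$. Each follows $a$ towards one endpoint, turns positively around it and comes back. We call $a$ \emph{balanced} if these two loops have the same image under $\theta$. A vanishing arc is balanced, since its two loops, based at the critical point, have the same projection to $\PP^1$.

The set of balanced arcs is invariant under $G_f$. Indeed, a loop in $\PP^1\setminus\Sigma$ based at $t$ extends to an isotopy of $\PP^1$ supported away from $\Sigma$. It lifts to an isotopy of $C$ that realises the corresponding braid. The final homeomorphisms $h$ and $\tilde h$ satisfy $f\circ\tilde h=h\circ f$, and $h$ induces an automorphism of $\Gamma$.

We now construct an arc that is not balanced. Choose a simple loop $\lambda\subset\PP^1\setminus\Sigma$ based at $t$ that separates $y_1$ from $y_2$ and permutes $F$ non-trivially. Such a loop exists, since enclosing one more simple value changes the permutation by a transposition. A lift of $\lambda$ with distinct ends is an arc. Take $g_1,g_2$ to be based at a point of $\lambda\setminus\{t\}$ and to lie on the two sides of $\lambda$. The two loops of our arc then map to $(g_1g_2)^{-1}$ and $(g_2g_1)^{-1}$, which are distinct in $\Gamma$.

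Thus $G_f$ is not transitive on arcs, and Lemma~\ref{lem:simple} gives the result.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:pencil}}\label{sec:proofs}

We call a fibre of $f$ \emph{tame} if it contains an unramified point of $X$, or if it lies in $X$ and the greatest common divisor of its multiplicities is $1$. Fibres over simple values are tame, and tame fibres are not multiple. Both theorems follow from the next statement.

\begin{Proposition}\label{prop:euclid}
Assume that $f$ has a simple value and that its permutation monodromy group is $\fS_d$. If at most two fibres are not tame and at most one is multiple, then $G_f$ contains $SB_d(X)$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm:pencil}]
Conditions (i) and (ii) are equivalent by \eqref{eq:index}. Under (ii), the permutation monodromy group is $\fS_d$, so $f$ is indecomposable. Proposition~\ref{prop:obstruction} then gives (iii).

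Under (iii), the permutation monodromy group is primitive and contains a transposition, so it is $\fS_d$. A fibre that is neither tame nor multiple meets both $S$ and $X$ and has no unramified point in $X$. By $(*)$, there is at most one such fibre. Hence Proposition~\ref{prop:euclid} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $d=2$, then $\phi_V$ embeds $C$ as a conic and $\cC_V$ is the whole configuration space of $X$, so the statement is clear. Assume that $d\geqslant3$.

By Zariski's theorem \cite{Ch}, the map $\pi_1(\ell\cap\cC_V)\to\pi_1(\cC_V)$ is surjective for a general line $\ell\subset\PP(V)$. Hence $G_V=G_f$, where $f$ is the map given by a general pencil in $V$. By the uniform position theorem, the permutation monodromy group of $f$ is $\fS_d$.

We can obtain $f$ in two steps. First, a general linear projection maps $\phi_V(C)$ birationally onto a plane curve $\bar C$ of degree $d$ and is injective on $\phi_V(S)$. Second, we project $\bar C$ from a general point $o\in\PP^2$.

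Let $\Xi\subset\bar C$ consist of the singular points and of the image of $S$. By biduality, the dual of $\bar C$ is a curve that is not a line. Moreover, all but finitely many tangent lines to $\bar C$ are \emph{ordinary}, in the sense that they avoid $\Xi$ and meet $\bar C$ in $d-1$ distinct points. We may assume that $o$ lies on none of the remaining tangent lines and on no line joining two points of $\Xi$.

Some tangent line passes through $o$, because the dual curve meets the line dual to $o$. It is ordinary, so $f$ has a simple value. Now consider a line through $o$ and a point $\xi\in\Xi$. It meets $\bar C$ at $\xi$ with multiplicity $\operatorname{mult}_\xi\bar C<d$. Its other intersections with $\bar C$ are transverse and lie outside $\Xi$. So the corresponding fibre contains an unramified point of $X$. The remaining lines through $o$ give fibres over simple or non-special values.

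Thus all fibres of $f$ are tame, and $G_f\supset SB_d(X)$ by Proposition~\ref{prop:euclid}. Two points of $S$ have the same image under $f$ if and only if they have the same image under $\phi_V$. So \eqref{eq:index} gives $G_V=\ind^{-1}(\Lambda_{\phi_V})$.

For the last claim, note that the classes $[s]$ generate $H_1(X,\Z)$ only if $C=\PP^1$. In that case, the only relation between them is $\sum_s[s]=0$.
\end{proof}

The rest of the section is devoted to Proposition~\ref{prop:euclid}. In the next four lemmas, $y$ is a special value that is not simple.

\begin{Definition}
Let $\gamma$ be a path from a simple value $b$ to $y$. It has two lifts that start at the critical point over $b$. We say that $\gamma$ \emph{links} their endpoints in $f^{-1}(y)$.
\end{Definition}

Suppose that $\gamma$ links two distinct points $x$ and $x'$, and let $U_\gamma$ be a thin closed disc around $\gamma$. The component $\Pi_\gamma$ of $f^{-1}(U_\gamma)$ that contains $x$ and $x'$ is a neighbourhood of a tree. So it is a disc, and it covers $U_\gamma$ with degree $e_x+e_{x'}$. Every other component contains a single point over $y$, and $f$ has the form $z\mapsto z^e$ on it. We denote by $h_\gamma$ a Dehn twist of $\PP^1$ supported in a thin collar just outside $U_\gamma$.

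\begin{Lemma}\label{lem:split}
Suppose that $\gamma$ links $x\in X$ to $x'\in C$, and that $p:=e_x$ is smaller than $q:=e_{x'}$. Then there is a branched covering $\hat f:C\to\PP^1$ that coincides with $f$ outside the interior of $\Pi_\gamma$ and has the following properties:
\begin{itemize}
\item[(a)] the fibre over $y$ is that of $f$, except that the multiplicity of $x'$ drops to $q-p$ and a new point of $X$ appears, with multiplicity $p$;
\item[(b)] the simple value $b$ is replaced by two simple values in $U_\gamma$;
\item[(c)] $G_{\hat f}=G_f$, for a base point $t\in\partial U_\gamma$.
\end{itemize}
\end{Lemma}

\begin{proof}
Write $U:=U_\gamma$, $\Pi:=\Pi_\gamma$ and $n:=p+q$. The only possible point of $S$ in $\Pi$ is $x'$. Consider the polynomial
\[Q(z):=z^{q-p}(z-1)^p(z-\varepsilon)^p\]
of degree $n$, with $\varepsilon>0$ small. Apart from its roots, it has exactly two critical points, one in $(0,\varepsilon)$ and one in $(\varepsilon,1)$, and both are simple. As $\varepsilon\to0$, the first critical value tends to $0$ and the second does not. So these values are distinct.

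Let $\Delta\subset\C$ be a large disc, and identify $(\Delta,0)$ with $(U,y)$. Both $Q$ and $f|_\Pi$ restrict on the boundary to connected coverings of degree $n$. We can therefore identify the disc $Q^{-1}(\Delta)$ with $\Pi$ so that $Q=f$ on $\partial\Pi$, and so that $0$ and $1$ correspond to $x'$ and $x$. Define $\hat f$ to be $Q$ on $\Pi$ and $f$ elsewhere. Then (a) and (b) hold.

To prove (c), note that the $n$ points of $F\cap\Pi$ divide $\partial\Pi$ into $n$ \emph{sides}. For $0<k<n$, define a \emph{$k$-chord} to be an arc that cuts $\Pi$ in two, so that the part not containing $x'$ has $k$ sides. Up to isotopy, it is determined by these sides.

Let $H$ be the group of braids given by the loops that avoid the interior of $U$. It is the same for $f$ and for $\hat f$. The braid of $\partial U$ lies in $H$ and rotates $\Pi$ by one side about $x'$, so it permutes the $p$-chords transitively. Let $G$ be the group generated by $H$ and by the half-twist along one $p$-chord. Then $\cA(G)$ contains all $p$-chords, and $G$ does not depend on the chosen one. Since $2p<n$, two consecutive $p$-chords meet only at one endpoint. By the triangle rule, $\cA(G)$ contains all $2p$-chords as well.

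Now let $g$ be either $f$ or $\hat f$. Join $t$ to the simple values of $g$ in $U$ by paths in $U$ that are disjoint except at $t$. The loop $\partial U$ and the meridians of these paths generate the fundamental group of $U$ minus the special values. So $G_g$ is generated by $H$ and by the half-twists along the vanishing arcs of these paths.

Cutting $U$ along the paths leaves a disc whose only special value is $y$. Hence the vanishing arcs cut $\Pi$ into discs, one for each point of $\Pi$ over $y$, and the disc of a point of multiplicity $e$ contains $e$ sides. For $g=f$, there are two discs, with $q$ and $p$ sides, and the vanishing arc is a $p$-chord. For $g=\hat f$, there are three discs, with $q-p$, $p$ and $p$ sides, and the first contains $x'$. So each of the two vanishing arcs is a $p$-chord or a $2p$-chord, and at least one is a $p$-chord. In both cases $G_g=G$.
\end{proof}

The next three lemmas provide linked pairs.

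\begin{Lemma}\label{lem:connected}
Assume that $f$ has a simple value and that its permutation monodromy group is $\fS_d$. Then the graph on $f^{-1}(y)$ whose edges are the linked pairs is connected.
\end{Lemma}

\begin{proof}
Otherwise, we can colour $f^{-1}(y)$ with two colours, both of them used, so that linked points have the same colour. Let $\beta$ be a path from $t$ to $y$. Give each point of $F$ the colour of the endpoint of the lift of $\beta$ that starts at it. This is a non-constant colouring $\chi_\beta$ of $F$.

Fix a simple value $b$. We claim that for all paths $\beta$ from $t$ to $y$ and $\alpha$ from $t$ to $b$, the two ends of the vanishing arc of $\alpha$ have the same colour under $\chi_\beta$. After a perturbation, $\alpha$ and $\beta$ meet at $t$ and at finitely many transverse crossings. We argue by induction on the number of crossings.

Let $z$ be the point of $\alpha\cap\beta$ that is closest to $b$ along $\alpha$. Let $z'$ and $z''$ be the two points over $z$ on the vanishing arc. Following $\alpha$ from $b$ to $z$ and then $\beta$ from $z$ to $y$ gives a simple path. This path links the endpoints of the two lifts of $\beta$ that pass through $z'$ and $z''$. So these endpoints have the same colour. If $z=t$, this is the claim.

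If $z\neq t$, modify $\beta$ near $z$ by a detour that runs alongside $\alpha$, turns around $b$ and comes back on the other side of $\alpha$. The new path $\beta'$ is simple and has one crossing fewer with $\alpha$. The detour exchanges the endpoints of the two lifts through $z'$ and $z''$ and does not affect the other lifts. Hence $\chi_{\beta'}=\chi_\beta$, and the claim follows by induction.

Every conjugate of a meridian of $b$ in $\pi_1(\PP^1\setminus\Sigma,t)$ is the meridian of some path $\alpha$. Indeed, pushing $t$ along a loop gives a homeomorphism that takes simple paths to simple paths and acts on the fundamental group as conjugation by that loop. Since the permutation monodromy group is $\fS_d$, every pair of points of $F$ is thus the pair of ends of a vanishing arc. By the claim, $\chi_\beta$ is constant, a contradiction.
\end{proof}

\begin{Lemma}\label{lem:unramified}
Under the assumptions of Lemma~\ref{lem:connected}, suppose that $f^{-1}(y)$ contains a ramified point. Then every unramified point $u\in f^{-1}(y)$ is linked to a ramified point.
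\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:connected}, there is a shortest chain $u=u_0,u_1,\dots,u_k$ of linked points with $u_k$ ramified. Suppose that $k\geqslant2$. Let $\gamma$ link $u_0$ to $u_1$, and let $\gamma'$ link $u_1$ to $u_2$.

Since $u_0$ and $u_1$ are unramified, $\Pi_\gamma\to U_\gamma$ is a double covering with one branch point. So every component of $f^{-1}(U_\gamma)$ is a cyclic covering of $U_\gamma$. It follows that $h_\gamma$ lifts to a homeomorphism $\tilde h$ of $C$. This lift is a generator of the deck group on each component of $f^{-1}(U_\gamma)$, a fractional twist over the collar, and the identity elsewhere. It exchanges $u_0$ and $u_1$, and it fixes the other points over $y$ and the critical points over all simple values. Hence $h_\gamma(\gamma')$ links $u_0$ to $u_2$. This contradicts the minimality of the chain.
\end{proof}

\begin{Lemma}\label{lem:twofibres}
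Assume that $y\neq\infty$, that $\infty$ is not simple, and that all critical values other than $y$ and $\infty$ are simple. Then any two distinct points $x,x'\in f^{-1}(y)$ are linked.
\end{Lemma}

\begin{proof}
Join all the simple values to $y$ by paths in $\C$ that are disjoint except at $y$. The complement to their union is a disc with at most one critical value. As in the proof of Proposition~\ref{prop:base}, the preimage of their union is connected. So there are distinct points $x=x_0,x_1,\dots,x_k=x'$ and paths $\gamma_1,\dots,\gamma_k$, disjoint except at $y$, such that $\gamma_i$ links $x_{i-1}$ to $x_i$. We show that such a chain can be shortened if $k\geqslant2$.

Choose $U:=U_{\gamma_1}$ so thin that each $\gamma_i$ with $i\geqslant2$ meets $U$ and its collar only in a final segment. For an integer $j$, replace each of these paths by $h_{\gamma_1}^j(\gamma_i)$. The new paths are still disjoint except at $y$. Their lifts enter the same components of $f^{-1}(U)$ as before, but the entry points are shifted by $j$ sheets along the boundary.

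Each of $x_2,\dots,x_k$ is the only point over $y$ in its component. So the lifts that ended at these points still do. The remaining lift of $\gamma_2$ enters $\Pi_{\gamma_1}$. Since $\partial\Pi_{\gamma_1}$ is connected, we can choose $j$ so that it continues along any prescribed lift of $\gamma_2\cap U$ in $\Pi_{\gamma_1}$. One of these lifts ends at $x_0$. For the corresponding $j$, we obtain the shorter chain $x_0,x_2,\dots,x_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:euclid}]
Choose the coordinate on $\PP^1$ as follows. If there is a multiple fibre, put it over $\infty$. Otherwise, put a non-tame fibre over $\infty$ if there is one, and let $\infty$ be non-special if there is none. Then $\infty$ is not simple, no finite value has a multiple fibre, and at most one finite value has a non-tame fibre. All the paths $\gamma$ and discs $U_\gamma$ below can be taken in $\C$. We argue by induction on
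\[R(f):=\sum(e_x-1),\]
where the sum runs over the points $x\in C$ such that $f(x)$ is finite and not simple. There are three cases.

\textbf{Case 1}: some finite, non-simple value $y$ has a tame fibre that contains a ramified point. If this fibre contains an unramified point $x\in X$, then $x$ is linked to a ramified point $x'$ by Lemma~\ref{lem:unramified}. Otherwise, the fibre lies in $X$ and its multiplicities have greatest common divisor $1$, so they are not all equal. By Lemma~\ref{lem:connected}, there are then linked points $x,x'$ with $e_x<e_{x'}$.

\textbf{Case 2}: Case 1 does not occur, and some finite value $y$ has a non-tame fibre. Then all critical values other than $y$ and $\infty$ are simple. The multiplicities of the points of $f^{-1}(y)\cap X$ have greatest common divisor $1$, and none of them equals $1$. So there are $x,x'\in f^{-1}(y)\cap X$ with $e_x<e_{x'}$. They are linked by Lemma~\ref{lem:twofibres}.

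In both cases, Lemma~\ref{lem:split} gives a covering $\hat f$ with $G_{\hat f}=G_f$. In particular, its permutation monodromy group is $\fS_d$. It has a simple value, and its non-simple special fibres other than the one over $y$ are unchanged. The fibre over $y$ is still not multiple, since $\gcd(p,q-p)=\gcd(p,q)$ and $x$ keeps its multiplicity. For the same reason, it is still tame if it was. Finally, the sum of the numbers $e-1$ over this fibre drops by one, so $R(\hat f)<R(f)$. By induction, $G_f=G_{\hat f}$ contains $SB_d(X)$.

\textbf{Case 3}: neither of the previous cases occurs. Then every finite, non-simple value has a tame and unramified fibre, and such a fibre meets $X$. The result follows from Proposition~\ref{prop:base}.
\end{proof}

\begin{thebibliography}{BBBY26}

\bibitem[ACGH85]{ACGH}
E.~Arbarello, M.~Cornalba, P.~A. Griffiths and J.~Harris.
\newblock {\em Geometry of algebraic curves, Vol. I}.
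\newblock Springer, 1985.

\bibitem[BS24]{BS24}
I.~Banerjee and N.~Salter.
\newblock Monodromy and vanishing cycles for complete intersection curves.
\newblock arXiv:2408.06479.

\bibitem[BS25]{BS25}
I.~Banerjee and N.~Salter.
\newblock Monodromy and vanishing cycles for sufficiently ample linear systems on simply connected surfaces.
\newblock arXiv:2512.04018.

\bibitem[BBBY26]{BBBY}
J.~Barnhart, T.~Brysiewicz, M.~Burr and T.~Yahl.
\newblock Restricted monodromy containing transpositions.
\newblock arXiv:2609.23238.

\bibitem[Che75]{Ch}
D.~Cheniot.
\newblock Un th\'eor\`eme du type de Lefschetz.
\newblock {\em Ann. Inst. Fourier}, 25(1):195--213, 1975.

\bibitem[Coh80]{Co}
S.~D. Cohen.
\newblock The Galois group of a polynomial with two indeterminate coefficients.
\newblock {\em Pacific J. Math.}, 90:63--76, 1980.

\bibitem[DL81]{DL}
I.~Dolgachev and A.~Libgober.
\newblock On the fundamental group of the complement to a discriminant variety.
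\newblock In {\em Algebraic geometry (Chicago, 1980)}, Lecture Notes in Math. 862, pages 1--25. Springer, 1981.

\bibitem[EL21]{EL21}
A.~Esterov and L.~Lang.
\newblock Braid monodromy of univariate fewnomials.
\newblock {\em Geom. Topol.}, 25:3053--3077, 2021. arXiv:2001.01634.

\bibitem[EL26]{EL26}
A.~Esterov and L.~Lang.
\newblock Permuting the roots of univariate polynomials whose coefficients depend on parameters.
\newblock {\em J. Eur. Math. Soc.}, 28:3713--3754, 2026.

\bibitem[FM11]{FM}
B.~Farb and D.~Margalit.
\newblock {\em A primer on mapping class groups}.
\newblock Princeton University Press, 2011.

\bibitem[Kul20]{Ku}
Vik.~S. Kulikov.
\newblock On the braid monodromy group of a polynomial in one variable.
\newblock arXiv:2008.05187.

\bibitem[Lib90]{Lib}
A.~Libgober.
\newblock On topological complexity of solving polynomial equations of special type.
\newblock In {\em Transactions of the Seventh Army Conference on Applied Mathematics and Computing}, pages 475--478, 1990.

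\bibitem[Ser93]{Se}
V.~Sergiescu.
\newblock Graphes planaires et pr\'esentations des groupes de tresses.
\newblock {\em Math. Z.}, 214:477--490, 1993.

\bibitem[Shi09]{Sh}
I.~Shimada.
\newblock Generalized Zariski--van Kampen theorem and its application to Grassmannian dual varieties.
\newblock arXiv:0906.1074.

\bibitem[Zar29]{Za}
O.~Zariski.
\newblock On the problem of existence of algebraic functions of two variables possessing a given branch curve.
\newblock {\em Amer. J. Math.}, 51:305--328, 1929.

\end{thebibliography}

\end{document}
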